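# A cluster typical medium theory of Anderson localization with an exact large-cluster limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluster typical medium theories are believed to become exact for large clusters, but the evidence has been numerical. We construct a cluster theory whose typical density of states provably converges to that of the infinite lattice. The result holds in every dimension and for every bounded disorder, including the box and binary alloy distributions. The self-consistency equations are solved by a conformal map, and the phase boundary is given by one closed equation. The essential ingredient is a bath whose weight decays more slowly than the inverse linear size of the cluster, and we show that this scale is sharp. The typical medium dynamical cluster approximation uses a weaker bath. We prove that its critical strength of box disorder cannot converge to a value above the threshold of exponential localization, and that for correlated disorder it can turn a metal into an insulator.

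## 1. Introduction

A sufficiently strong random potential stops the propagation of electrons [1]. Scaling theory predicts that any disorder does so in one and two dimensions, while in three dimensions there is a metal–insulator transition at a finite strength $W_c$ [2]. Localization at strong disorder is a theorem [3]. Proofs of extended states at weak disorder in $d\ge3$, and of pure point spectrum in $d=2$, have recently been announced [4,5]. The location of the transition is known only numerically. For box disorder on the cubic lattice, transfer matrix and multifractal studies give $W_c\approx2.07$ in the units used below [6,7].

Effective medium methods are attractive because they extend to interacting electrons and real materials. The coherent potential approximation [8] and the dynamical cluster approximation (DCA) [9] average arithmetically and therefore miss the transition. The typical medium theory (TMT) of Dobrosavljević, Pastor and Nikolić [10] detects it by building the medium from the geometrically averaged, or typical, density of states (TDOS). Analytical results are available for this single-site theory, most recently for Cauchy disorder [11].

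Non-local corrections are included in the typical medium dynamical cluster approximation (TMDCA) of Ekuma et al. [12], who found $W_c\approx2.10$. Terletska et al. [13] studied cubic clusters and reported convergence to $W_c\approx2.25$. They also observed that the local part of the TDOS ansatz is enough to locate the transition. A real-space formulation gives $W_c\approx2.13$ [14].

The TMDCA is stated in [12,13] to become exact for large clusters. To our knowledge this has not been derived for any cluster typical medium theory. The usual DCA argument controls the Green's function away from the real axis, which does not determine the TDOS. An isolated cluster, for example, reproduces that Green's function as it grows, yet its TDOS is zero at every size. The limit depends on a competition between the bath and the level spacing, like the one found numerically for a fixed energy resolution in [15].

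In this work we analyze this limit for clusters of linear size $L$, with three results.

- We give an exactly solvable closure, based on the local ansatz of [13], whose TDOS converges to the exact one. Its bath weight must tend to zero more slowly than $1/L$.
- For the TMDCA, with either ansatz, we prove that the large-cluster limit contains no spurious metal.
- We give a model with correlated disorder in which every bath of weight $o(1/L)$, including that of the TMDCA, produces a spurious insulator.

Section 2 defines the cluster schemes and solves the new one. Section 3 contains the convergence theorems, and Section 4 summarizes them and lists what remains open.

## 2. Model and Method

We consider the Anderson model on $\mathbb Z^d$,

$$H=-t\sum_{\langle i,j\rangle}(c_i^\dagger c_j+{\rm H.c.})+\sum_iV_i\,c_i^\dagger c_i,\qquad |V_i|\le W,\tag{1}$$

in the one-particle sector, with $4t=1$. For box disorder the $V_i$ are independent and uniform on $[-W,W]$, as in [12]. For the binary alloy they are independent and equal to $\pm V_A$. We write $\langle X\rangle$ for the disorder average and $\langle X\rangle_{\rm typ}=\exp\langle\ln X\rangle$. The typical average is multiplicative, and $\langle X\rangle_{\rm typ}\le\langle X\rangle$.

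For $z=x+iy$ with $y>0$, let $n(z,V)=-\pi^{-1}{\rm Im}\langle0|(z-H)^{-1}|0\rangle$. Its boundary value $n(E,V)$ exists for almost every real $E$. It is the density of the absolutely continuous (a.c.) part of the spectral measure $\mu_V$ at the origin. The exact TDOS is

$$\rho_{\rm typ}(E)=\langle n(E,V)\rangle_{\rm typ}.\tag{2}$$

**Embedded clusters.** Let $H_L$ be the Hamiltonian of a periodic cluster of $N_c=L^d$ sites centered at the origin, with hopping $t_L\le t$. A *causal bath* is a hybridization $\hat\Delta$, diagonal in the cluster momentum $K$, which enters the cluster Green's function as

$$\hat G_L(z)=\big(z-H_L-\hat\Delta(z)\big)^{-1},\qquad\Delta_K(z)=\int\frac{\sigma_K(d\lambda)}{z-\lambda}.\tag{3}$$

Here the $\sigma_K$ are non-random, finite, positive measures. The *weight* of the bath is $m_L=N_c^{-1}\sum_K\sigma_K(\mathbb R)$.

The matrix $\hat G_L$ is the cluster block of the resolvent of a self-adjoint cluster-plus-bath Hamiltonian $H_{\rm tot}$. Hence $\|\hat G_L(z)\|\le1/y$, and $(\hat G_L)_{00}$ is the Stieltjes transform of a probability measure $\mu_{L,V}$. We denote its a.c. density by $n_L(E,V)$ and define the cluster TDOS by $\rho_L(E)=\langle n_L(E,V)\rangle_{\rm typ}$. Note that $\int\rho_L\,dE\le1$. In all our examples the cluster sites are statistically equivalent, so $\rho_L$ is the local TDOS of [13].

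**The TMDCA closure.** Coarse graining the dispersion $\epsilon_k$ gives $t_L=t\sin(\pi/L)/(\pi/L)$. The typical Green's function is

$$G_K(z)=\int\frac{\rho_L(E)\,w_K(E)}{z-E}\,dE .$$

In the local ansatz $w_K=1$. In the full ansatz, $w_K$ is the disorder average of the ratio of the $K$-resolved density of states to the site-averaged one. In both cases $N_c^{-1}\sum_Kw_K=1$.

Let an overbar denote the average over the momentum cell around $K$, and put $u=\epsilon_k-\overline{\epsilon_k}$. The self-consistency condition $G_K=\overline{(G_K^{-1}+\Delta_K-u)^{-1}}$ can be rearranged as

$$\Delta_K=G_K\;\overline{\left[\frac{(\Delta_K-u)^2}{1+G_K(\Delta_K-u)}\right]}.\tag{4}$$

By a TMDCA solution we mean any causal bath satisfying (4) in the upper half-plane.

Multiplying (4) by $z$ and letting $z\to i\infty$ gives $\sigma_K(\mathbb R)=\overline{u^2}\int\rho_Lw_K\,dE$. Each component of $k$ has variance $\pi^2/3L^2$ in a cell, and $|\partial\epsilon_k/\partial k_\alpha|\le2t$. Every TMDCA solution therefore obeys

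$$m_L\le\frac{4\pi^2d\,t^2}{3L^2}\int\rho_L\,dE.\tag{5}$$

This is the typical medium form of the familiar $L^{-2}$ decay of the DCA hybridization [16].

**The scaled-bath closure.** We propose instead to keep $t_L=t$ and to use the $K$-independent bath

$$\Delta(z)=g\int\frac{\rho_L(E)}{z-E}\,dE,\tag{6}$$

with a coupling $g=g_L>0$ that depends on the cluster size. We call this the scaled-bath TMT. A convenient choice is $g_L=2dt^2L^{-a}$ with $0<a<1$. For $L=1$, where we drop the hopping, it gives the single-site TMT on the Bethe lattice.

Equation (6) can be solved without iteration, in four steps.

1. Diagonalize the isolated cluster for each disorder configuration and form
$$\chi_L(z)=\Big\langle\sum_j\big|\langle j|(z-H_L)^{-1}|0\rangle\big|^2\Big\rangle_{\rm typ}=\Big\langle\sum_\nu\frac{|\psi_\nu(0)|^2}{|z-E_\nu|^2}\Big\rangle_{\rm typ}.\tag{7}$$
For real $z$ this is the monotone limit $y\downarrow0$, which may be infinite. The sum is the finite-volume version of that of Simon and Wolff [17].

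2. Set $v(x)=0$ if $g\chi_L(x)\le1$. Otherwise let $v(x)>0$ be the root of $g\chi_L(x+iv)=1$.

3. Let $\zeta(z)=z+O(1/z)$ be the conformal map of the upper half-plane onto $\Omega=\{x+iy:\ y>v(x)\}$.

4. Put
$$\Delta(z)=z-\zeta(z),\qquad\rho_L(E)=\frac{{\rm Im}\,\zeta(E)}{\pi g}.\tag{8}$$

To see why this works, note that for any $K$-independent bath $\hat G_L(z)$ is the resolvent of $H_L$ at $\zeta=z-\Delta(z)$. The TDOS of the isolated cluster at this complex energy is $\chi_L(\zeta)\,{\rm Im}\,\zeta/\pi$. On the real axis, (6) thus reads $\rho_L=g\chi_L(\zeta)\rho_L$. As in the single-site theory, $\rho_L=0$ is always a solution. We call a solution *stable* if $g\chi_L(\zeta(E))\le1$ wherever $\rho_L(E)=0$, so that a small TDOS is not amplified there.

**Proposition 1.** *Steps 1–4 give a stable causal solution of (6). It is the only one for which $\Delta$ is continuous in the closed upper half-plane, including infinity. Its TDOS is not identically zero if and only if*

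$$g\,\sup_{x\in\mathbb R}\chi_L(x)>1.\tag{9}$$

*Proof.* The function $\chi_L$ is continuous for $y>0$ and strictly decreasing in $y$. It is at most ${\rm dist}(z,[-B,B])^{-2}$, where $B=2dt+W$. Hence $v$ is well defined, has compact support, and satisfies $v\le\sqrt g$. For $y>0$, the conditions $v(x)<y$ and $v(x)>y$ are equivalent to $g\chi_L(x+iy)<1$ and $g\chi_L(x+iy)>1$. Both are open in $x$, so $v$ is continuous.

By the Riemann and Carathéodory theorems, a conformal map onto $\Omega$ fixing infinity exists and extends to a homeomorphism of the closures. Schwarz reflection near infinity allows the stated normalization, which fixes the map uniquely. The function $z-\zeta(z)$ is bounded and vanishes at infinity. It is therefore the Stieltjes transform of ${\rm Im}\,\zeta(E)/\pi$, which is (6).

Where ${\rm Im}\,\zeta(E)>0$ we have $g\chi_L(\zeta(E))=1$, so the cluster TDOS equals (8). Where $\zeta(E)$ is real we have $g\chi_L(\zeta(E))\le1$. Then almost surely $\zeta(E)$ is not a pole of $\langle0|(\zeta-H_L)^{-1}|0\rangle$, and the TDOS vanishes. This proves self-consistency, stability and (9).

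Conversely, for a stable solution with continuous $\Delta$, the function $\zeta=z-\Delta$ maps the real axis into the graph of $v$. By the argument principle, the number of solutions of $\zeta(z)=w$ is constant for $w$ on each side of the graph. It is zero below the graph, because ${\rm Im}\,\zeta>0$. It is one above, by Rouché's theorem at large ${\rm Im}\,w$. An open map that omits all points below the graph also omits the graph. Thus $\zeta$ is the map of step 3. ∎

From now on, the scaled-bath TMT means this solution. The construction is modeled on Biane's description of free convolution with a semicircle [18], which corresponds to arithmetic averaging.

As a check, take $L=1$ and Cauchy disorder of width $\Gamma$, for which $\chi_1(x+iy)=1/[x^2+(y+\Gamma)^2]$ [11]. The proof applies to this function as well. For $\Gamma<\sqrt g$, the region under the graph of $v$ is a circular segment with endpoints $\pm c=\pm\sqrt{g-\Gamma^2}$ and base angle $\beta=\arccos(\Gamma/\sqrt g)$. The conformal map and the mobility edge $E_c$ are then given by

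$$\frac{z-E_c}{z+E_c}=\Big(\frac{\zeta-c}{\zeta+c}\Big)^{\pi/(\pi-\beta)},\qquad E_c=\frac{\pi\sqrt{g-\Gamma^2}}{\pi-\arccos(\Gamma/\sqrt g)}.\tag{10}$$

This exact expression replaces the fitted formula of [11]. With $g=D^2/4$, it gives $E_c\simeq2^{-1/2}D(1-2\Gamma/D)^{1/2}$ near the transition, where the fitted coefficient was $0.6874$.

## 3. Results and Discussion

### 3.1. General bounded disorder

Our main result needs neither independence of the $V_i$ nor any regularity of their distribution.

**Theorem 1.** *Let $d\ge1$, let $V$ be any random potential with $|V_i|\le W$, and let $I$ be a compact energy interval.*

*(a) For every sequence of causal baths with $m_L\to0$ and $t_L\to t$, and in particular for every sequence of TMDCA solutions,*

$$\limsup_{L\to\infty}\int_I\sqrt{\rho_L}\,dE\le\int_I\sqrt{\rho_{\rm typ}}\,dE.\tag{11}$$

*(b) For the scaled-bath TMT with $g_L\to0$ and $Lg_L\to\infty$,*

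$$\lim_{L\to\infty}\int_I\big|\sqrt{\rho_L}-\sqrt{\rho_{\rm typ}}\big|\,dE=0.\tag{12}$$

*Proof of (a).* We first show that $\mu_{L,V}\to\mu_V$ weakly for every $V$. Let $P$ project onto the momenta with $\sigma_K(\mathbb R)\le\sqrt{m_L}$. The other momenta form a fraction at most $\sqrt{m_L}$ of the total. For a fixed, finitely supported vector $\phi$ we thus have

$$\|(1-P)\phi\|^2\le\sqrt{m_L}\,\Big(\sum_j|\phi_j|\Big)^2,\qquad\|\hat\Delta(z)P\|\le\sqrt{m_L}/y .$$

It follows that $(z-H_L-\hat\Delta)P\phi=(z-H)\phi+o(1)$, and hence $\hat G_L(z-H)\phi=\phi+o(1)$.

Choose $\phi$ with $\|(z-H)\phi-|0\rangle\|\le\varepsilon$. Then both $(\hat G_L)_{00}$ and $\langle0|(z-H)^{-1}|0\rangle$ lie within $\varepsilon/y+o(1)$ of $\phi_0$. So the Stieltjes transforms converge, and the measures converge weakly.

Next we adapt the variational proof of the semicontinuity of entropy [19]. For any bounded function $f(E,V)$ we have $\rho_L\le\langle e^fn_L\rangle e^{-\langle f\rangle}$, and so $2\sqrt{\rho_L}\le\langle e^fn_L\rangle+e^{-\langle f\rangle}$. If $f$ is continuous on the compact space $I\times[-W,W]^{\mathbb Z^d}$, weak convergence and Fatou's lemma give

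$$\limsup_L\,2\int_I\sqrt{\rho_L}\,dE\le F(f):=\Big\langle\int_Ie^{f}\,d\mu_V\Big\rangle+\int_Ie^{-\langle f\rangle}dE.\tag{13}$$

Every bounded Borel $f$ is a limit of uniformly bounded continuous functions, almost everywhere with respect to $[\mu_V(dE)+dE]\,{\rm Prob}(dV)$. By dominated convergence, (13) holds for such $f$ too.

Put $b(E)=\langle n(E,V)+\varepsilon\rangle_{\rm typ}$, so that $\varepsilon\le b\le\langle n\rangle+\varepsilon$. Take $e^f=\sqrt b/(n+\varepsilon)$ where $n$ and $b$ exist and are finite, and $e^f=0$ elsewhere. The excluded set is null for $dE\,{\rm Prob}(dV)$ and carries the singular parts of the $\mu_V$. Therefore $F(f)\le2\int_I\sqrt b\,dE$.

This $f$ is unbounded, so we apply (13) to its truncations $f_k$ to $[-k,k]$. They satisfy the integrable bounds

$$e^{f_k}\le1+e^f,\qquad e^{-\langle f_k\rangle}\le1+(\langle n\rangle+\varepsilon)/\sqrt\varepsilon,$$

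and hence $F(f_k)\to F(f)$. Finally $b\downarrow\rho_{\rm typ}$ as $\varepsilon\downarrow0$, which proves (11).

*Proof of (b).* Since $m_L\le g_L\to0$, part (a) applies. We need a matching lower bound.

We first compare the isolated cluster with the lattice. Let $r=\lfloor(L-1)/2\rfloor\ge1$ and $\kappa=2dt/r$, and define the cutoff $\theta_j=\max(0,1-|j|_\infty/r)$. The vectors $\phi=(z-H)^{-1}|0\rangle$ and $\phi^L=(z-H_L)^{-1}|0\rangle$ solve the same difference equation on the support of $\theta$. Multiply each equation by $\theta$ times the other vector, subtract, and sum over sites. This gives

$$\phi^L_0-\phi_0=t\sum_{(j,j')}(\theta_j-\theta_{j'})\,\phi^L_j\phi_{j'},$$

where the sum runs over ordered pairs of lattice neighbors in the cube $|j|_\infty\le r$. Hence $|\phi^L_0-\phi_0|\le\kappa\|\phi\|\|\phi^L\|$.

We have $-{\rm Im}\,\phi_0=y\|\phi\|^2$, and likewise for $\phi^L$. The ratio $p=\|\phi\|/\|\phi^L\|$ therefore obeys $|p-1/p|\le\kappa/y$, which implies $p\le1+\kappa/y$. Taking typical averages,

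$$\langle n(z,V)\rangle_{\rm typ}\le\frac{(y+\kappa)^2}{\pi y}\,\chi_L(z).\tag{14}$$

Next we relate complex and real energies. Let $P_z(\lambda)=y/(\pi|z-\lambda|^2)$ be the Poisson kernel. Dropping the singular part of $\mu_V$ gives $n(z,V)\ge\int P_z(\lambda)n(\lambda,V)\,d\lambda$. Consequently

$$1\ge\int P_z(\lambda)\Big\langle\frac{n(\lambda,V)}{n(z,V)}\Big\rangle d\lambda\ge\frac{\int P_z(\lambda)\rho_{\rm typ}(\lambda)\,d\lambda}{\langle n(z,V)\rangle_{\rm typ}}.\tag{15}$$

Now choose $z=\zeta(E)+i\kappa$. This point lies in $\Omega$, so $g_L\chi_L(z)\le1$. Also $y=\pi g_L\rho_L(E)+\kappa\ge\kappa$, so $(y+\kappa)^2/y\le y+3\kappa$. Equations (14) and (15) give, for every $E$,

$$\rho_L(E)\ge(A_L\rho_{\rm typ})(E)-\frac{4\kappa}{\pi g_L},\qquad(A_Lh)(E):=\int P_{\zeta(E)+i\kappa}(\lambda)\,h(\lambda)\,d\lambda.\tag{16}$$

The error term is $O(1/Lg_L)$ and tends to zero.

It remains to show that $A_Lh\to h$ in $L^1(I)$ for every integrable $h$. For fixed $\lambda$, the function $1/(\zeta(z)+i\kappa-\lambda)$ has negative imaginary part and behaves as $1/z$ at infinity. It is thus the Stieltjes transform of a probability measure. So $\int P_{\zeta(E)+i\kappa}(\lambda)\,dE\le1$, and $A_L$ is a contraction on $L^1(\mathbb R)$.

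Since the Hilbert transform is an isometry of $L^2$ and $v\le\sqrt{g_L}$,

$$\int|\zeta(E)-E|^2dE=2\int({\rm Im}\,\zeta)^2dE\le2\pi g_L^{3/2}.$$

Thus $\zeta(E)+i\kappa\to E$ in measure. For continuous $h$ of compact support, $A_Lh\to h$ boundedly and in measure, hence in $L^1(I)$. The contraction property extends this to all integrable $h$.

By (16), the positive part $(\rho_{\rm typ}-\rho_L)_+$ tends to zero in $L^1(I)$. So does $(\sqrt{\rho_{\rm typ}}-\sqrt{\rho_L})_+$, which is at most its square root. Finally,

$$\big|\sqrt{\rho_L}-\sqrt{\rho_{\rm typ}}\big|=\big(\sqrt{\rho_L}-\sqrt{\rho_{\rm typ}}\big)+2\big(\sqrt{\rho_{\rm typ}}-\sqrt{\rho_L}\big)_+ .$$

Integrating over $I$ and using (11) proves (12). ∎

Part (a) shows that the TDOS of the TMDCA tends to zero in measure in every energy window without a.c. spectrum. Part (b) recovers the full energy dependence of the exact order parameter at every disorder strength. In particular, a $K$-dependent ansatz is not needed in the limit, even near the mobility edges.

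### 3.2. Box disorder distribution

As a function of $V_0$, the local density of states at complex energy is a normalized Lorentzian. For box disorder its average is therefore at most $1/2W$, and by Fatou's lemma $\rho_L,\rho_{\rm typ}\le1/2W$. Equation (12) then strengthens to $\int_I|\rho_L-\rho_{\rm typ}|\,dE\to0$.

We now turn to the critical disorder of a finite cluster. Let $W_c(L)$ be the supremum of the $W$ for which the scheme has a solution with nonzero TDOS. For the scaled-bath TMT it is determined by (9). At $L=1$ we have $\sup_x\chi_1(x)=e^2/W^2$. With $g_1=6t^2$ this gives $W_c(1)=\sqrt6\,e\,t\approx1.66$, the known single-site value [12].

On the lattice there are two standard thresholds. The first, $W_{\rm ac}$, is the supremum of the $W$ for which $H$ has a.c. spectrum. The second is defined by the exponential localization bound

$$\big\langle|\langle j|(E-H_L)^{-1}|0\rangle|^s\big\rangle\le A\,e^{-|j|/\xi}\qquad\text{for all }L\ge3,\tag{17}$$

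where the hopping is $t$, $0<s<1$, and $|j|$ is the distance on the torus. Let $W_{\rm loc}$ be the infimum of the $W_0$ for which (17) holds, with fixed constants, for all real $E$ and all $W\ge W_0$. The Aizenman–Molchanov theorem [3] gives $W_{\rm loc}<\infty$. The accepted picture of a single Anderson transition is that $W_{\rm ac}=W_{\rm loc}=W_c$. This equality is unproved, and we do not assume it.

**Theorem 2.** *Consider box disorder in any dimension.*

*(a) For the TMDCA with either ansatz, $\limsup_LW_c(L)\le W_{\rm loc}$.*

*(b) For the scaled-bath TMT with $g_L=g_1L^{-a}$ and $0<a<1$,*

$$W_{\rm ac}\le\liminf_{L\to\infty}W_c(L)\le\limsup_{L\to\infty}W_c(L)\le W_{\rm loc}.\tag{18}$$

*Moreover, at fixed $W$, $g_L\chi_L(x)\to\infty$ for almost every $x$ in the essential support of the a.c. spectrum, while $g_L\chi_L(x)\to0$ at every energy where (17) holds.*

The upper bounds follow from an estimate that separates the cluster from the bath. Fix weights $a_j\propto(1+|j|)^{-d-1}$ that sum to one on $\mathbb Z^d$, and write $R=(E-H_L)^{-1}$.

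**Lemma 1.** *For every causal bath, every $V$ and almost every $E$, we have $n_L\le XY$, where*

$$X(E,V)=\sum_j\frac{|R_{j0}|^2}{a_j},\qquad Y\ge0,\qquad\int Y(E,V)\,dE\le m_L.\tag{19}$$

*Proof.* Dyson's equation gives $\hat G_L=R+R\hat TR$, with $\hat T=\hat\Delta+\hat\Delta\hat G_L\hat\Delta$. If $J$ denotes the hopping from the cluster into the bath, then $\hat T(z)=J^\dagger(z-H_{\rm tot})^{-1}J$ and $(J^\dagger J)_{jj}=m_L$. The matrix $\tau(E)=(\hat T^\dagger-\hat T)/2\pi i$, evaluated at $E+i0$, is therefore positive semidefinite, and $\int\tau_{jj}\,dE\le m_L$. Since $R$ is Hermitian,

$$n_L=(R\tau R)_{00}\le\Big(\sum_j|R_{j0}|\sqrt{\tau_{jj}}\Big)^2\le X\sum_ja_j\tau_{jj}.$$

We take $Y=\sum_ja_j\tau_{jj}$. ∎

*Proof of Theorem 2.* Let $W\ge W_0>W_{\rm loc}$. A cluster with hopping $t_L\in[t/2,t]$ is a rescaled cluster with hopping $t$ and stronger disorder. It therefore obeys (17) with $2A$ in place of $A$, and

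$$\langle X\rangle_{\rm typ}^{s/2}\le\langle X^{s/2}\rangle\le2A\sum_ja_j^{-s/2}e^{-|j|/\xi}.\tag{20}$$

Thus $\langle X\rangle_{\rm typ}\le C$, uniformly in $E$, $L$ and $W\ge W_0$. Lemma 1 gives $\rho_L\le C\langle Y\rangle$, and so

$$\int\rho_L\,dE\le C\,m_L .$$

By (5) or (6), both schemes satisfy $m_L\le\delta_L\int\rho_L\,dE$, with $\delta_L\to0$ independent of $W$. Once $C\delta_L<1$, every solution has $\rho_L=0$. This proves both upper bounds. Since $\chi_L(x)\le\langle X\rangle_{\rm typ}$, the estimate (20) also gives $g_L\chi_L(x)\to0$ wherever (17) holds.

For the lower bound we use a theorem of Jakšić and Last [20, Corollaries 1.1.1 and 1.1.3]. For independent $V_i$ with a density, the a.c. spectrum has a non-random essential support $S$, and $\mu_V$ almost surely belongs to the spectral measure class of $H$. By Fubini's theorem, for almost every $x\in S$ we have $0<n(x,V)<\infty$ almost surely.

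Fix such an $x$. Then $\ln n(x+iy,V)/\ln y\to0$ almost surely as $y\downarrow0$. This ratio is uniformly bounded for small $y$, because

$$\frac{y}{(|x|+B)^2+y^2}\le\pi\,n(x+iy,V)\le\frac1y .$$

Dominated convergence gives $\langle n(x+iy,V)\rangle_{\rm typ}=y^{o(1)}$. By monotonicity, and by (14) at $y=\kappa$,

$$\chi_L(x)\ge\chi_L(x+i\kappa)\ge\frac{\pi}{4\kappa}\langle n(x+i\kappa,V)\rangle_{\rm typ}=L^{1-o(1)}.$$

Hence $g_L\chi_L(x)\to\infty$. By (9), every $W$ with a.c. spectrum satisfies $W\le W_c(L)$ for all large $L$. ∎

Part (b) also locates the mobility edges. Indeed, $\rho_L(E)>0$ exactly when $g_L\chi_L({\rm Re}\,\zeta(E))>1$. The function ${\rm Re}\,\zeta(E)$ is increasing and tends to $E$ in measure, so it does so locally uniformly.

Part (a) covers every solution of the nonlinear TMDCA equations. If $W_{\rm loc}$ has the accepted value $2.07$, the plateau at $2.25$ reported in [13] must be a finite-size effect.

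The results announced in [4,5] are not used in our proofs, but they can be combined with them. By [4], $W_{\rm ac}>0$ for $d\ge3$, so the scaled-bath $W_c(L)$ stays bounded away from zero. By [5] and Theorem 1(a), the TDOS of both schemes tends to zero in $d=2$ for every $W>0$.

### 3.3. Binary alloy disorder distribution

Theorem 1 applies to the binary alloy at every concentration and every $V_A$. The scaled-bath TDOS therefore converges in measure to the exact one, in both the merged-band and split-band regimes.

For equal concentrations and even $L$, or $L=1$, particle–hole symmetry makes $v$ even. Then $\zeta(0)=iv(0)$, and the TDOS at the band center is $v(0)/\pi g_L$. It is positive exactly when $g_L\chi_L(0)>1$. For $L=1$ we have $\chi_1(0)=V_A^{-2}$, which gives $V_c=\sqrt6\,t\approx0.612$. This is close to the single-site value $0.6275$ found numerically for the cubic lattice in [13].

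We do not claim Theorem 2 for the alloy, since the results of [3,20] require a regular distribution.

### 3.4. Columnar disorder distribution

We finally show that the scale $1/L$ in Theorem 1(b) cannot be lowered. Consider the cubic lattice with hopping $t$ along the third axis and $t'$ in the planes. Section 2, Theorem 1 and Lemma 1 hold unchanged for such a lattice, with $t$ the largest hopping.

Let the potential be constant along the third axis, with independent values $U_j$, uniform on $[-W,W]$, on the columns. Take $W=t$. Fix $0<t'\le t/8$ small enough that, by [3], the planar model obeys (17) uniformly for all energies and all hoppings up to $t'$.

**Theorem 3.** *In this model $\rho_{\rm typ}(E)\ge1/2\pi t$ for almost every $|E|<t/2$. However, for every sequence of causal baths with $Lm_L\to0$, we have $\int_I\rho_L\,dE\to0$ on every compact interval $I$. This includes the TMDCA with either ansatz, and the scaled-bath TMT with $Lg_L\to0$.*

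*Proof.* The Hamiltonian separates into a planar part and a clean chain. So $\mu_V$ is the convolution of a probability measure on $[-3t/2,3t/2]$ with the density $1/(\pi\sqrt{4t^2-E^2})$. This density is at least $1/2\pi t$ on $(-2t,2t)$, which proves the first claim.

On the cluster, the momentum $q$ along the columns is conserved, and $n_L=L^{-1}\sum_qn_q$. Here $n_q$ is the local density of states of a planar cluster with a bounded energy shift $e_q$ and a bath of weight $m^{(q)}$. These weights satisfy $L^{-1}\sum_qm^{(q)}=m_L$. Below, "in measure" refers jointly to $E\in I$, the disorder, and a uniformly chosen $q$.

By Lemma 1, $n_q\le X_qY_q$. The variable $X_q$ is bounded in measure by (20), and $LY_q\to0$ in mean. Hence $Ln_q\to0$ in measure.

Eliminating all sites but the origin, we write the planar Green's function as $G_q=1/(E-e_q-U_0-\Sigma_q)$. The function $\Sigma_q$ is independent of $U_0$. It is the Stieltjes transform of a positive measure of mass at most $4t'^2+m^{(q)}$. By the weak-type inequality for the Hilbert transform, the energies with $|\Sigma_q|>\Lambda$ have measure at most $C(4t'^2+m^{(q)})/\Lambda$. Thus $1/G_q$ is bounded in measure. The width $\gamma_q=-{\rm Im}\,\Sigma_q=\pi n_q/|G_q|^2$ therefore satisfies $L\gamma_q\to0$ in measure.

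As a function of $U_0$, $n_q$ is a normalized Lorentzian of width $\gamma_q$, or is zero almost everywhere if $\gamma_q=0$. We also have $\int\min(L,\gamma/\pi U^2)\,dU=4\sqrt{L\gamma/\pi}$. Averaging over $U_0$ first, we find

$$\langle\min(1,n_L)\rangle\le\frac1L\sum_q\langle\min(L,n_q)\rangle\le\frac1{2WL}\sum_q\Big\langle\min\Big(1,\,4\sqrt{L\gamma_q/\pi}\Big)\Big\rangle .$$

The integral of the right side over $I$ tends to zero by bounded convergence. Since $n_L=\min(1,n_L)\max(1,n_L)$ and $\langle n_L\rangle\le1/2W$, we have $\rho_L\le(1+1/2W)\langle\min(1,n_L)\rangle$. This proves the second claim. ∎

The mechanism is simple. Each site overlaps with only about $L$ cluster levels, and a bath of weight $o(1/L)$ cannot merge them into a continuum. Exactness of a typical medium scheme thus does not follow from coarse graining alone.

For independent disorder, the level spacing in the metal is expected to be $L^{-d}$, so the TMDCA may still converge in $d=3$. We add a heuristic remark, which is not used above. At criticality the typical value of $|\psi(0)|^2$ scales as $L^{-\alpha_0}$, with $\alpha_0\approx4.05$ [7]. This suggests $\chi_L\sim L^{2d-\alpha_0}\approx L^{1.95}$. For a coupling of order $L^{-2}$, the criterion (9) would then be almost scale invariant at the transition. This coincidence may explain why small three-dimensional TMDCA clusters do so well.

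## 4. Conclusion

We have constructed a causal cluster typical medium theory whose TDOS converges to the exact one in every dimension and for every bounded random potential. It uses only the local ansatz, and its solution is a conformal map determined by the isolated cluster. For box disorder, its critical strength lies asymptotically between the end of the a.c. spectrum and the onset of exponential localization. It therefore converges to the exact $W_c$ whenever these two thresholds coincide.

For the TMDCA we proved the corresponding upper bounds on the TDOS and on the critical disorder. We also showed that its bath is too weak for it to be exact for all disorder ensembles.

Two questions remain open. We have not proved a matching lower bound for the TMDCA with independent disorder in three dimensions. We also have no convergence rate for the scaled-bath theory. The heuristic argument above suggests that its $W_c(L)$ approaches the limit slowly and from above, and we do not claim that it is more accurate than the TMDCA on small clusters.
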